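\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\GV}{R_{\mathrm{GV}}}
\newcommand{\Rrow}{R_{\mathrm{row}}}
\newcommand{\Rlin}{R_{\mathrm{lin}}}
\allowdisplaybreaks
\begin{document}
\title{Row-Wise Coded Caching with or without Linearity Constraints: Optimality of the G\'omez-Vilardeb\'o Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies a shared-link caching network with $N$ files and $K\geq N$ users under row-wise placement, where each file is split into $K$ subfiles and user $k$ caches a function of the $k$th subfile of every file. Such placements can be combined with a maximum distance separable (MDS) code to tolerate offline users at no extra load. Their optimal memory-load trade-off was recently posed as an open problem. First, a converse technique is developed that reveals the rows one at a time and tracks a family of weighted entropies. It is shown that, for linear placement and arbitrary delivery, the G\'omez-Vilardeb\'o (GV) scheme is optimal for all $N\leq K$ and all cache sizes. Next, the linearity constraint is removed and two results are obtained: 1) the GV scheme is exactly optimal on the upper half of the memory range, and 2) no row-wise scheme improves on any GV corner point by more than $N/(8K)$ files. The exact trade-off for nonlinear placement on part of the lower half remains open. Finally, the bounds are compared numerically with the best known converse.
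\end{abstract}

\begin{IEEEkeywords}
Coded caching, row-wise placement, coded placement, offline users, maximum distance separable (MDS) codes, converse bounds.
\end{IEEEkeywords}

\section{Introduction}
Caching lowers the peak traffic of a network by moving part of the content close to the users ahead of time. The caches are filled in a \emph{placement phase}, before the requests are known. In the subsequent \emph{delivery phase}, the server sends one message from which every user, with the help of its cache, recovers the file it has asked for. A well designed placement makes each transmitted symbol useful to several users, which gives rise to a trade-off between memory and load \cite{MN}.

References \cite{WTP} and \cite{YMA1} have determined this trade-off for uncoded placement, and reference \cite{YMA2} has determined it within a factor of $2.00884$ in general. When the caches are small and the users are at least as many as the files, coding across files is strictly better than uncoded placement \cite{CFL,AG,GV,TC}. In particular, reference \cite{GV} has proposed a scheme that caches sums of $g$ pieces from distinct files, for any $g$ between $1$ and $N$. Its two points with the smallest caches are optimal when $\lceil (K+1)/2\rceil\leq N\leq K$ \cite{GV,KRJ}. Computer-aided bounds for small networks have been given in \cite{Tian} and \cite{CX}.

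The schemes in \cite{CFL,AG,GV} share a common structure. Each user is assigned its own subfile of every file, and codes only across these subfiles. Reference \cite{Tun} has named this structure \emph{row-wise placement}. It has shown that any such scheme, linear or not, can be embedded in a Reed--Solomon code so as to serve any $K$ users out of a larger population, as required in the hotplug model of \cite{MT}, with no increase in memory or load. This raises the question of how well a row-wise placement can perform. For $N\leq K$ and caches of $M$ files, \cite{Tun} has proved that the GV scheme is the best row-wise scheme when $KM\leq N/(N-1)$, when $KM=N$, and, by a separate argument, when $N=K=3$. The range $N/(N-1)<KM<N$ was left open for all other networks with $N\geq3$. In the middle of this range, the known bounds differ by about $N^2/(24K)$ files.

In this paper, we answer this question for all linear row-wise placements with $N\leq K$. We show that the GV scheme is optimal at every cache size, with no restriction on the delivery. Our converse attaches a weighted entropy to the side information of a genie, and bounds its decrease when a linear function of one row is revealed. The decrements telescope over the users and over the weights. This summation is modelled on the second converse of \cite{YMA2}, whose coefficients it reproduces with the roles of file size and cache size exchanged.

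We then allow nonlinear placement. We prove that the GV scheme remains exactly optimal for $N/2\leq KM\leq N$, which extends the three-user result of \cite{Tun} to all $N\leq K$. For smaller caches we do not obtain an exact answer. We prove instead that every GV corner point is within $N/(8K)\leq 1/8$ of a file from the optimum.

The rest of the paper proceeds as follows. We set up the problem in Section \ref{sec:model} and introduce the converse technique in Section \ref{sec:tech}. Section \ref{sec:lin} treats linear placement. Sections \ref{sec:large} and \ref{sec:all} treat arbitrary row-wise placement. Section \ref{sec:num} compares the bounds, and Section \ref{sec:con} closes the paper.

\section{System Model}\label{sec:model}
\subsection{Network Model}
A server is connected to $K$ users by a noiseless shared link. It holds $N$ files $W=(W_1,\dots,W_N)$, where $2\leq N\leq K$. The files are independent and uniform on $\mathbb F_q^B$, and $K$ divides $B$. Each file is split into $K$ subfiles of equal size, $W_n=(W_{n,1},\dots,W_{n,K})$. We call
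\begin{equation}
S_k=(W_{1,k},\dots,W_{N,k})
\end{equation}
the $k$th \emph{row} of the library. All entropies are measured in units of one subfile. Thus $H(W_{n,k})=1$, $H(S_k)=N$ and $H(W)=NK$. We write $[j]=\{1,\dots,j\}$.

\subsection{Caching Model}
The cache size $M$ and the load $R$ are measured in files. We set $m=KM$. Since a row has entropy $N$, it suffices to consider $0\leq m\leq N$.

\subsubsection{Cache Placement Phase}
Each user has access to its own row only.
\begin{definition}[Row-Wise Placement \cite{Tun}]
A placement is row-wise if, for some function $\phi$, the cache of every user $k$ is
\begin{equation}
Z_k=\phi(S_k),\qquad H(Z_k)\leq m.
\end{equation}
It is linear if $\phi$ is linear over the prime field $\mathbb F_p$ of $\mathbb F_q$. This includes all $\mathbb F_q$-linear maps.
\end{definition}

\subsubsection{Delivery Phase}
User $k$ requests the file with index $d_k\in[N]$.
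\begin{definition}[Delivery]
A load $R$ is achievable if, for every demand vector $\mathbf d$, there is a function $X_{\mathbf d}$ of $W$ with
\begin{equation}
H(X_{\mathbf d})\leq KR,\qquad H(W_{d_k}\mid X_{\mathbf d},Z_k)=0\quad\text{for all }k\in[K].
\end{equation}
\end{definition}
We denote by $\Rrow(M)$ the infimum of the achievable loads over all $q$, $B$ and row-wise placements. We denote by $\Rlin(M)$ the infimum over linear row-wise placements. In both cases, the encoder and the decoders are arbitrary.

\begin{remark}
Two apparent restrictions are harmless. If the users apply different functions $\phi_k$, we run $K$ copies of the scheme on separate parts of the files, with the roles of the users shifted cyclically. Every user then applies the same function, and linearity is preserved. If the users decode with error probability at most $\epsilon$, we append to $X_{\mathbf d}$ the differences between the requested files and their estimates. Decoding becomes exact, and by Fano's inequality the extra load vanishes with $\epsilon$.
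\end{remark}

\subsection{The Achievable Load}
We use one known result. The scheme of \cite{GV} has a linear row-wise placement and achieves, for all demands,
\begin{equation}\label{eq:GV}
(M,R)=\left(\frac{N}{Kg},\;N-\frac{N(N+1)}{K(g+1)}\right),\qquad g\in[N],
\end{equation}
see also \cite{Tun}. The point $(0,N)$ is trivially achievable. Memory sharing between consecutive points keeps the placement linear and row-wise. It gives $\Rrow(M)\leq\Rlin(M)\leq\GV(M)$, where $\GV(M)=N(1-M)$ for $m\leq1$, and
\begin{equation}\label{eq:line}
\GV(M)=N-\frac{(N+1)\big(t(t-1)m+N\big)}{K\,t(t+1)}\qquad\text{for }\ \frac Nt\leq m\leq\frac N{t-1},\quad t=2,\dots,N.
\end{equation}

\section{A New Converse Technique for Row-Wise Placement}\label{sec:tech}
The idea is to bound the uncertainty about the library that remains after the transmission. A genie removes this uncertainty row by row. What it reveals about row $k$ is informative about cache $k$. It is also informative about the other caches, because their owners decode the subfiles in that row.

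\subsection{The Residual Entropy}
Fix any row-wise scheme. Consider the demand with $d_k=k$ for $k\in[N]$ and $d_k=1$ for $k>N$, and let $X$ be the transmitted signal. We use only the following two facts.
\begin{itemize}
\item[(F1)] For $n\in[N]$, every subfile $W_{n,k}$ is a function of $(X,Z_n)$.
\item[(F2)] Consequently, $W$ is a function of $(X,Z_1,\dots,Z_N)$.
\end{itemize}
Define $\Delta=H(W\mid X)$. Since $\Delta=NK-H(X)$, we have
\begin{equation}\label{eq:RD}
R\geq N-\Delta/K.
\end{equation}
By (F2), $\Delta\leq Nm$. Hence $R\geq N(1-M)$, which is the known cut-set bound and settles $m\leq1$.

\subsection{Weighted Entropies}
By \emph{side information} we mean a finite random variable $V$, jointly distributed with $W$, that determines $X$. For $\theta\in[0,1]$, let
\begin{equation}
\Psi_\theta(V)=H(W\mid V)-\theta\sum_{k=1}^N H(Z_k\mid V).
\end{equation}
For an integer $i\geq1$, let $P_i(V)=i\,\Psi_{(i-1)/i}(V)$. Then
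\begin{equation}\label{eq:ends}
P_i(X)\geq i\Delta-(i-1)Nm,\qquad P_i(V)=0\ \text{ if $V$ determines }Z_1,\dots,Z_N.
\end{equation}
The effect of revealing information about a single row is bounded as follows.

\begin{proposition}\label{prop:step}
Let $V$ be side information, let $k\in[N]$, and let $Q$ be a finite random variable with $I(Q;W\mid V,S_k)=0$. Then
\begin{equation}
\Psi_\theta(V)-\Psi_\theta(V,Q)\leq I(Q;S_k\mid V)-\theta\Big[I(Q;Z_k\mid V)+\sum_{n\neq k}I(Q;W_{n,k}\mid V)\Big].
\end{equation}
\end{proposition}
\begin{proof}
The left side equals $I(Q;W\mid V)-\theta\sum_{n=1}^N I(Q;Z_n\mid V)$. The Markov condition gives $I(Q;W\mid V)=I(Q;S_k\mid V)$. For $n\neq k$, (F1) gives $I(Q;Z_n\mid V)\geq I(Q;W_{n,k}\mid V)$.
\end{proof}

\section{Coded Caching with Linear Row-Wise Placement}\label{sec:lin}
We first consider linear placement. The delivery may be nonlinear, so the law of the library given $X$ need not be uniform on an affine subspace. We therefore need an inequality that holds for every distribution.

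\subsection{The Subspaces of a Cache}
Write $Z_k=\sum_{n=1}^N\Phi_nW_{n,k}$, where the maps $\Phi_n$ are $\mathbb F_p$-linear. Let $\Omega_n$ be the image of $\Phi_n$, and let $E=\Omega_1+\dots+\Omega_N$. For a finite $\mathbb F_p$-space $T$, let $\delta(T)=\log|T|$, in our entropy units. This is a fixed multiple of $\dim T$. We have $\delta(\Omega_n)\leq1$. We also have $\delta(E)\leq m$, since $Z_k$ is uniform on $E$.

For integers $i\geq0$ and $0\leq j\leq N$, define
\begin{equation}\label{eq:rho}
\rho_i(j)=\min_{T\subseteq E}\Big[i\,\delta(T)+\sum_{n=1}^j\delta\big((\Omega_n+T)/T\big)\Big],
\end{equation}
where $T$ ranges over subspaces. This is the type of minimum that appears in the matroid union theorem, although we do not use that theorem. The choices $T=0$ and $T=E$ give
\begin{equation}\label{eq:rhob}
0\leq\rho_i(j)\leq j,\qquad \rho_i(j)\leq i\,m.
\end{equation}
In particular, $\rho_i(0)=\rho_0(j)=0$.

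\subsection{An Entropy Inequality}
The next proposition rests on the known fact that Brascamp--Lieb inequalities on finite abelian groups are extremized by subgroups \cite{BJ}. For completeness, we prove it by a doubling argument in the spirit of \cite{GN}.

\begin{proposition}\label{prop:BL}
Let $\Gamma_1,\dots,\Gamma_j$ be subspaces of a finite $\mathbb F_p$-space $G$, and let $i\geq1$. For any random vector $u=(u_1,\dots,u_j)$ with $u_n\in\Gamma_n$,
\begin{equation}\label{eq:BL}
iH(u)-(i-1)\Big[H\Big(\sum_{n}u_n\Big)+\sum_{n}H(u_n)\Big]\leq\max_{T\subseteq G}\Big[\sum_{n}\delta(\Gamma_n\cap T)-(i-1)\delta(T)\Big].
\end{equation}
\end{proposition}
\begin{proof}
Denote the left side by $D(u)$. It is continuous in the law of $u$, so it has a maximizer. Let $u$ and $u'$ be independent copies of a maximizer. We have $H(u+u')+H(u'\mid u+u')=2H(u)$. For every linear map $\pi$, we also have
\begin{equation*}
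H\big(\pi(u+u')\big)+H(\pi u'\mid u+u')\leq H\big(\pi(u+u'),\pi u'\big)=2H(\pi u).
\end{equation*}
Hence $D(u+u')+D(u'\mid u+u')\geq2D(u)$, where the second term is the average of $D$ over the conditional laws of $u'$. That term is at most $D(u)$, so $u+u'$ is a maximizer as well.

Translations do not change $D$, so we may assume that the support of $u$ contains $0$. The sum of $2^r$ independent copies of $u$ is a maximizer for every $r$. As $r\to\infty$, its law converges to the uniform law on the subgroup generated by the support. This subgroup is a subspace $L\subseteq\Gamma_1\times\dots\times\Gamma_j$. It therefore suffices to take $u$ uniform on $L$.

Let $L_n\subseteq\Gamma_n$ be the $n$th projection of $L$. Let $s=\sum_n\delta(L_n)$ and $T=\sum_nL_n$. The sum map sends $L_1\times\dots\times L_j$ onto $T$, and sends $L$ onto some subspace $T_0$. Thus $\delta(T)\leq\delta(T_0)+s-\delta(L)$, and
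\begin{equation*}
D(u)=\delta(L)-(i-1)\big[\delta(T_0)+s-\delta(L)\big]\leq s-(i-1)\delta(T).
\end{equation*}
Since $L_n\subseteq\Gamma_n\cap T$, this proves \eqref{eq:BL}.
\end{proof}

\subsection{Revealing the Rows}
Fix $i\geq1$. For each $k\in[N]$, let $T_k$ attain the minimum that defines $\rho_i(k)$. The genie reveals the following function of row $k$:
\begin{equation}
Q_k=\big(Z_k,\ \Phi_1W_{1,k}\bmod T_k,\ \dots,\ \Phi_kW_{k,k}\bmod T_k\big).
\end{equation}
It does so in the order $k=N,\dots,1$. Let $V_k=(X,Q_{k+1},\dots,Q_N)$, so that $V_N=X$ and $P_i(V_0)=0$.

We now bound the decrement $\partial=P_i(V_k)-P_i(V_{k-1})$ for one $k$. Abbreviate $V=V_k$, $T=T_k$ and $\Gamma_n=(\Omega_n+T)/T$. For $n\leq k$, let $u_n=\Phi_nW_{n,k}\bmod T\in\Gamma_n$. Let $U=(u_1,\dots,u_k)$ and $\sigma=u_1+\dots+u_k$. For $n<k$, $u_n$ is a function of both $Q_k$ and $W_{n,k}$. Proposition \ref{prop:step} therefore gives
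\begin{equation}\label{eq:d1}
\partial\leq iH(U\mid V)+iH(Z_k\mid V,U)-(i-1)\Big[H(Z_k\mid V)+\sum_{n<k}H(u_n\mid V)\Big].
\end{equation}
By (F1), $V$ determines $W_{n,k}$ for all $n>k$. Hence $Z_k\bmod T$ differs from $\sigma$ by a function of $V$. This has two consequences. First,
\begin{equation}\label{eq:d2}
H(Z_k\mid V,U)\leq\delta(T).
\end{equation}
Second, $\sigma$ is a function of $(V,Z_k)$. So is $u_k$, by (F1). Since both are also functions of $U$,
\begin{equation}\label{eq:d3}
H(Z_k\mid V)\geq H(\sigma,u_k\mid V)+H(Z_k\mid V,U).
\end{equation}
Let $V'=(V,u_k)$, $U'=(u_1,\dots,u_{k-1})$ and $\sigma'=\sigma-u_k$. The chain rule gives
\begin{equation*}
H(U\mid V)=H(u_k\mid V)+H(U'\mid V'),\qquad H(\sigma,u_k\mid V)=H(u_k\mid V)+H(\sigma'\mid V').
\end{equation*}
We insert these identities and \eqref{eq:d3} into \eqref{eq:d1}. We then use \eqref{eq:d2}, $H(u_k\mid V)\leq\delta(\Gamma_k)$ and $H(u_n\mid V)\geq H(u_n\mid V')$. The result is
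\begin{equation}
\partial\leq\delta(T)+\delta(\Gamma_k)+iH(U'\mid V')-(i-1)\Big[H(\sigma'\mid V')+\sum_{n<k}H(u_n\mid V')\Big].
\end{equation}
Next, we apply Proposition \ref{prop:BL} in $G=E/T$, for each value of $V'$. The maximum in \eqref{eq:BL} does not depend on this value. It is attained at $T'/T$ for some subspace $T'$ with $T\subseteq T'\subseteq E$. We have
\begin{equation*}
\delta(T'/T)=\delta(T')-\delta(T),\qquad \delta\big(\Gamma_n\cap(T'/T)\big)=\delta(\Gamma_n)-\delta\big((\Omega_n+T')/T'\big).
\end{equation*}
Therefore,
\begin{align}
\partial&\leq\Big[i\,\delta(T)+\sum_{n\leq k}\delta(\Gamma_n)\Big]-\Big[(i-1)\delta(T')+\sum_{n<k}\delta\big((\Omega_n+T')/T'\big)\Big]\nonumber\\
&\leq\rho_i(k)-\rho_{i-1}(k-1).\label{eq:drop}
\end{align}
In the last step, the first bracket equals $\rho_i(k)$ by the choice of $T$, and the second is one of the candidates in the minimum that defines $\rho_{i-1}(k-1)$.

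\subsection{Loads}
Summing \eqref{eq:drop} over $k$ and using \eqref{eq:ends}, we get, for every $i\geq1$,
\begin{equation}\label{eq:level}
i\Delta-(i-1)Nm\leq\sum_{k=1}^N\big[\rho_i(k)-\rho_{i-1}(k-1)\big].
\end{equation}
We add \eqref{eq:level} for $i=1,\dots,t$. The right side telescopes, and \eqref{eq:rhob} gives
\begin{equation}
\binom{t+1}{2}\Delta-\binom t2Nm\leq\sum_{k=1}^N\rho_t(k)+\sum_{i=1}^{t-1}\rho_i(N)\leq\binom{N+1}{2}+\binom t2m.
\end{equation}
Equivalently,
\begin{equation}\label{eq:main}
t(t+1)\Delta\leq(N+1)\big(t(t-1)m+N\big).
\end{equation}
By \eqref{eq:RD}, the load is at least the right side of \eqref{eq:line} for every $t$. Together with the cut-set bound for $m\leq1$, this proves our main result.

\begin{theorem}\label{thm:lin}
For $2\leq N\leq K$ and $0\leq M\leq N/K$, the optimal load under linear row-wise placement and arbitrary delivery is
\begin{equation}
\Rlin(M)=\GV(M).
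\end{equation}
\end{theorem}

\begin{remark}
A scheme with $N\leq K$ that improves on $\GV$ must have a placement that is either nonlinear or not row-wise. Changing the delivery alone does not help. The row-wise assumption cannot be dropped, since for $N=K=3$ the linear scheme of \cite{CX} achieves $(3/5,3/2)$, while $\GV(3/5)=23/15$.
\end{remark}

\subsection{An Illustrative Example}
Let $N=K=4$. Theorem \ref{thm:lin} gives
\begin{equation*}
\Rlin(M)=\max\Big\{4-4M,\ \tfrac{15}{4}-3M,\ \tfrac{43}{12}-\tfrac52M,\ \tfrac{19}{6}-\tfrac53M\Big\},\qquad 0\leq M\leq1.
\end{equation*}
Consider the GV placement with $g=2$. Each subfile is cut into three pieces, one for each of the other files. For every pair of files, a user caches the sum of the two corresponding pieces. Thus $E$ has one block of size $1/3$ for each edge of the complete graph on four vertices, and $\Omega_n$ consists of the blocks at vertex $n$. Here $m=2$, and the load $7/3$ corresponds to $\Delta=20/3$.

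For $j=0,\dots,4$, the values of $\rho_1(j)$ are $0,1,5/3,2,2$, and $\rho_2(j)=\rho_3(j)=j$. For $i=1,2,3$, the right side of \eqref{eq:level} equals $20/3$, $16/3$ and $4$. The left side takes the same three values, so all three inequalities are tight.

\section{Arbitrary Row-Wise Placement with Large Caches}\label{sec:large}
We now drop linearity. For $t=2$, only the weights $i=1$ and $i=2$ are needed. For these, the genie can reveal entire caches and entire rows, respectively. Let
\begin{equation}
h_j=H(Z_k\mid W_{j+1,k},\dots,W_{N,k}),\qquad 0\leq j\leq N.
\end{equation}
This quantity does not depend on $k$. We have $h_0=0$ and $h_N\leq m$.

\subsection{Revealing the Caches}
By (F2), the chain rule and (F1),
\begin{equation}\label{eq:l1}
\Delta=\sum_{k=1}^NH(Z_k\mid X,Z_{k+1},\dots,Z_N)\leq\sum_{k=1}^Nh_k.
\end{equation}
This is the chain bound of \cite[Theorem 3]{Tun}, applied to all $N$ files.

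\subsection{Revealing the Rows}
Let $V_k=(X,S_{k+1},\dots,S_N)$. We apply Proposition \ref{prop:step} with $Q=S_k$ and $\theta=1/2$. Since $H(S_k\mid V_k)\leq1+\sum_{n\neq k}H(W_{n,k}\mid V_k)$, we get
\begin{align}
P_2(V_k)-P_2(V_{k-1})&\leq2H(S_k\mid V_k)-H(Z_k\mid V_k)-\sum_{n\neq k}H(W_{n,k}\mid V_k)\nonumber\\
&\leq1+H(S_k\mid V_k,Z_k).
\end{align}
By (F1), the pair $(V_k,Z_k)$ determines $W_{k,k},\dots,W_{N,k}$. The subfiles are independent, so
\begin{equation}
H(S_k\mid V_k,Z_k)\leq H(S_k\mid Z_k,W_{k,k},\dots,W_{N,k})=(k-1)-h_{k-1}.
\end{equation}
Summing over $k$ and using \eqref{eq:ends} gives
\begin{equation}\label{eq:l2}
2\Delta-Nm\leq\sum_{k=1}^N(k-h_{k-1}).
\end{equation}

\subsection{Loads}
When we add \eqref{eq:l1} and \eqref{eq:l2}, all the terms $h_j$ cancel except $h_N-h_0\leq m$. Hence
\begin{equation}
3\Delta\leq(N+1)m+\frac{N(N+1)}{2},
\end{equation}
which is \eqref{eq:main} with $t=2$. We have proved the following.

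\begin{theorem}\label{thm:large}
For $2\leq N\leq K$, every row-wise scheme, linear or not, satisfies
\begin{equation}
R\geq N-\frac{(N+1)(2KM+N)}{6K}.
\end{equation}
Consequently, $\Rrow(M)=\GV(M)$ for $N/2\leq KM\leq N$.
\end{theorem}

\begin{remark}
For $N=K=3$, Theorem \ref{thm:large} is the inequality $4M+3R\geq7$ of \cite[Theorem 4]{Tun}.
\end{remark}

Reference \cite[Corollary 5]{Tun} has shown that the best Reed--Solomon embedded scheme with $K$ active users has load $\Rrow(M)$, whatever the total number of users. Theorems \ref{thm:lin} and \ref{thm:large} thus carry over to networks with offline users.

\begin{corollary}
In the hotplug model with $K\geq N$ active users, the embedded GV scheme is optimal among embeddings of linear row-wise schemes for all $M\leq N/K$. It is optimal among embeddings of all row-wise schemes for $N/2\leq KM\leq N$.
\end{corollary}

\section{Arbitrary Row-Wise Placement with Any Cache Size}\label{sec:all}
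A nonlinear placement offers no subspaces $T_k$ for the genie to use. We replace them by a chain of side informations, each of which is optimal for its own weight. This chain is an entropic analogue of a Harder--Narasimhan filtration. In this section, $1\leq m\leq N$.

\subsection{A Chain of Side Informations}
Fix an integer $J\geq2$, and let $\theta_j=j/J$ and $V_0=X$. For $1\leq j<J$, let $V_j$ maximize $\Psi_{\theta_j}$ among all side informations that determine $V_{j-1}$. Finally, let $V_J=(V_{J-1},W)$.

The maximizers exist. For each value of $V_{j-1}$, we are maximizing the average of a continuous function over the decompositions of the conditional law of $W$ into a mixture. By Carath\'eodory's theorem, a finite mixture attains the maximum.

For every $j\in[J]$, we have $\Psi_{\theta_j}(V_j)\geq\Psi_{\theta_j}(V_{j-1})$. For $j<J$ this holds by maximality. For $j=J$ it holds because $\Psi_1(V_{J-1})\leq0=\Psi_1(V_J)$, by (F2). Thus $I(W;V_j\mid V_{j-1})\leq\theta_j\sum_kI(Z_k;V_j\mid V_{j-1})$. Summing over $j$ gives
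\begin{equation}\label{eq:chain}
\Delta\leq\sum_{k=1}^N\sum_{j=1}^J\theta_j\,I(Z_k;V_j\mid V_{j-1}).
\end{equation}

\subsection{The Increments of One Row}
Fix $k\in[N]$, and let $S'=(W_{n,k})_{n\neq k}$. Define the nonnegative numbers
\begin{align*}
y_j&=I(Z_k;V_j\mid V_{j-1}), & a_j&=I(S';V_j\mid V_{j-1}),\\
b_j&=\sum_{n\neq k}I(W_{n,k};V_j\mid V_{j-1}), & c_j&=I(W_{k,k};V_j\mid V_{j-1},S').
\end{align*}
The chain rule gives
\begin{equation}\label{eq:budget}
\sum_jy_j\leq m,\qquad\sum_ja_j\leq N-1,\qquad\sum_jc_j\leq1.
\end{equation}
Since $V_J$ determines $W$, we also have, for every $j$,
\begin{equation}\label{eq:tails}
\sum_{l\geq j}a_l=H(S'\mid V_{j-1})\leq\sum_{n\neq k}H(W_{n,k}\mid V_{j-1})=\sum_{l\geq j}b_l.
\end{equation}

We now use the copy construction of \cite{ZY}. Draw $Q$ from the conditional law of $V_j$ given $(V_{j-1},S_k)$, with fresh randomness. Then $I(Q;W\mid V_{j-1},S_k)=0$, and $(Q,V_{j-1},S_k)$ has the same law as $(V_j,V_{j-1},S_k)$. Write $\tau_j=\theta_{j-1}$. We have $\Psi_{\tau_j}(V_{j-1})\geq\Psi_{\tau_j}(V_{j-1},Q)$. For $j\geq2$ this follows from the maximality of $V_{j-1}$, and for $j=1$ it follows from $\tau_1=0$. Proposition \ref{prop:step} then gives
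\begin{equation}\label{eq:stable}
\tau_j(y_j+b_j)\leq a_j+c_j.
\end{equation}

\subsection{Loads}
Fix $\alpha\in(0,1]$, and let $w_j=\max\{\tau_j-\alpha^2,0\}$. These weights are nonnegative and nondecreasing. Summation by parts and \eqref{eq:tails} therefore give $\sum_jw_ja_j\leq\sum_jw_jb_j$. Combining this with \eqref{eq:stable}, we get
\begin{equation}
\sum_jw_jy_j\leq\sum_{j:\,w_j>0}\Big[\Big(\frac{w_j}{\tau_j}-w_j\Big)a_j+\frac{w_j}{\tau_j}\,c_j\Big].
\end{equation}
When $w_j>0$, we have
\begin{equation*}
\frac{w_j}{\tau_j}=1-\frac{\alpha^2}{\tau_j}\leq1-\alpha^2,\qquad
\frac{w_j}{\tau_j}-w_j=1+\alpha^2-\tau_j-\frac{\alpha^2}{\tau_j}\leq(1-\alpha)^2.
\end{equation*}
Since $\theta_j\leq1/J+\alpha^2+w_j$, it follows from \eqref{eq:budget} that
\begin{equation}
\sum_j\theta_jy_j\leq\frac mJ+\alpha^2m+(1-\alpha)^2(N-1)+1-\alpha^2.
\end{equation}
We insert this bound into \eqref{eq:chain} for each $k$, choose $\alpha=(N-1)/(m+N-2)$, and let $J\to\infty$. This yields
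\begin{equation}\label{eq:all}
\Delta\leq N\Big[1+\frac{(m-1)(N-1)}{m+N-2}\Big]=\frac{N(Nm-1)}{m+N-2}.
\end{equation}

It remains to compare \eqref{eq:all} with the GV scheme. At each corner point \eqref{eq:GV}, $K(N-\GV)$ equals $\gamma(m)=N(N+1)m/(m+N)$. Direct calculation shows that
\begin{equation}\label{eq:gap}
\frac{N(Nm-1)}{m+N-2}-\gamma(m)=\frac{N(m-1)(N-m)}{(m+N-2)(m+N)}\leq\frac N8.
\end{equation}
The inequality holds because $(m+N-2)^2=\big(2(m-1)+(N-m)\big)^2\geq8(m-1)(N-m)$.

Between the corner points, $K(N-\GV)$ is the chord of $\gamma$. With $x=m/N$, we have $\gamma=N(N+1)\,x/(1+x)$. On $[1/3,1/2]$, the function $x/(1+x)$ exceeds its chord $x/2+1/12$ by at most $(1-1/\sqrt2)^2-1/12<1/400$. The intervals with $t\geq4$ have length at most $1/12$, and the second derivative of $x/(1+x)$ is at most $2$ in absolute value. The excess on these intervals is therefore at most $1/576$. The ranges $m\geq N/2$ and $m\leq1$ have already been settled exactly. We arrive at the following result.

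\begin{theorem}\label{thm:all}
For $2\leq N\leq K$ and $1\leq KM\leq N$, every row-wise scheme, linear or not, satisfies
\begin{equation}
R\geq N-\frac NK\cdot\frac{NKM-1}{KM+N-2}.
\end{equation}
At every corner point $M=N/(Kg)$, $g\in[N]$, we have
\begin{equation}
0\leq\GV(M)-\Rrow(M)\leq\frac{N}{8K}.
\end{equation}
For all $0\leq M\leq N/K$, this difference is at most $\frac{N}{8K}+\frac{N(N+1)}{400K}$.
\end{theorem}

\section{Numerical Results and Discussion}\label{sec:num}
\subsection{Comparison with the Known Converse}
For general $N\leq K$, the best previous row-wise converse is \cite[Corollary 3]{Tun},
\begin{equation}\label{eq:old}
R\geq N-\frac1K\sum_{j=1}^N\min\{KM,j\}.
\end{equation}
For even $N$ and $KM=N/2$, it lies $N(N-2)/(24K)$ below $\GV$. Theorem \ref{thm:large} closes this gap. Table \ref{tab} lists the bounds for $N=K=12$. For nonlinear placement with $1<KM<2$, the bound \eqref{eq:old} is stronger than Theorem \ref{thm:all} and should be used instead.

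\begin{table}[h]
\centering
\caption{Bounds on the load for $N=K=12$.}\label{tab}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$M$ & $1/6$ & $1/4$ & $1/3$ & $1/2$ & $3/4$ & $1$\\
\hline
Known converse \eqref{eq:old} & 10.083 & 9.250 & 8.500 & 7.250 & 6.000 & 5.500\\
Theorems \ref{thm:large} and \ref{thm:all} & 10.083 & 9.308 & 8.643 & 7.667 & 6.583 & 5.500\\
$\Rlin=\GV$ (Theorem \ref{thm:lin}) & 10.143 & 9.400 & 8.750 & 7.667 & 6.583 & 5.500\\
\hline
\end{tabular}
\end{table}

\subsection{The Role of Linearity}
Linearity enters the proof of Theorem \ref{thm:lin} through the decrement bound \eqref{eq:drop}. There, a single function of the row works for every conditional distribution that the delivery can induce. We have found nonlinear substitutes for $i=1$ and $i=2$ only, which is why Theorem \ref{thm:large} covers one segment. We have not determined whether a nonlinear row-wise placement can improve on $\GV$ when $N\geq4$ and $N/(N-1)<KM<N/2$. Theorem \ref{thm:all} limits the size of any such improvement.

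\section{Conclusion}\label{sec:con}
We have studied coded caching with row-wise placement and at least as many users as files. For linear placement and arbitrary delivery, we have shown that the GV scheme achieves the optimal load at every cache size. For arbitrary row-wise placement, we have shown that it is exactly optimal on the upper half of the memory range, and within $N/(8K)$ files of optimal at each of its corner points. The same conclusions hold for the Reed--Solomon embeddings of these schemes in networks with offline users.

Open directions include the exact nonlinear trade-off for $N/(N-1)<KM<N/2$, and row-wise placement with more files than users.

\end{document}
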